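\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,hyperref}

\title{On Faith's conjecture for rings with countably generated radical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Self-injective rings, quasi-Frobenius rings, bimodules over division rings, additive commutators.}
\subjclass[2020]{16L60, 16D50, 16K40}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\res}{res}
\newcommand{\op}{\mathrm{op}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

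\begin{document}

\begin{abstract}
Consider a semiprimary right self-injective ring whose radical is countably generated as a right ideal. We show that it is quasi-Frobenius, unless one of its residue division rings $D$ is the sum of the images of finitely many inner derivations. In the exceptional case $D$ has uncountable dimension over its center, and the elements inducing these derivations can be found in every central division subalgebra of uncountable dimension. This proves Faith's conjecture for countably generated radicals over a class of division rings which has members of arbitrarily large dimension and members in which every element is a commutator. The conjecture in general remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $R$ be a semiprimary ring, i.e., its Jacobson radical $J$ is nilpotent and
\[
R/J \cong M_{n_1}(D_1)\times\cdots\times M_{n_r}(D_r)
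\]
for division rings $D_i$, which we call the \emph{residue division rings} of $R$. \emph{Faith's conjecture} predicts that $R$ is quasi-Frobenius if it is right self-injective, see the report~\cite{Faith-Huynh}. What has to be shown is that $R$ is right Artinian.

Osofsky~\cite{Osofsky} proved this for rings which are self-injective on both sides. It is also known if the second socle is finitely generated as a right ideal, see Clark--Huynh~\cite{Clark-Huynh}, and if $J/J^2$ is countably generated as a \emph{left} module, see Herbera--Shamsuddin~\cite{Herbera-Shamsuddin}. Iovanov~\cite{Iovanov} treated algebras over a field for which $R/J$ has countable dimension. Recent reductions and obstructions can be found in~\cite{GSPK,Peng-Dai}. Ara--Nicholson--Yousif~\cite{ANY} showed that the source of the difficulty lies in bimodules over division rings, whose left and right dimensions may be unrelated.

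We study the case where $J$ is countably generated as a \emph{right} ideal. A count of elements settles it if the residue division rings are countable, but says nothing if they have the cardinality of the continuum. We replace restrictions on their size by the following condition.

\begin{definition}[Weakly tracial division rings]\label{def:weakly_tracial}
A division ring $D$ with center $Z$ is \emph{weakly tracial} if one of the following holds:
\begin{enumerate}
\item\label{def:weakly_tracial:countable} The dimension $\dim_Z D$ is countable;
\item\label{def:weakly_tracial:P} There is a division subring $P\subseteq D$ with center $Z$ such that $\dim_Z P$ is uncountable and
\[
[p_1,D]+\cdots+[p_n,D]\neq D \quad\text{for all } n\ge 1 \text{ and } p_1,\dots,p_n\in P.
\]
\end{enumerate}
\end{definition}

Our main result is

\begin{theorem}\label{the:main}
Let $R$ be a semiprimary right self-injective ring whose radical is countably generated as a right ideal. Suppose that its residue division rings are weakly tracial. Then $R$ is quasi-Frobenius.
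\end{theorem}

In particular, a counterexample with countably generated radical must have a residue division ring $D$ with elements $a_1,\dots,a_n$ such that
\begin{equation}\label{eq:commutators_span}
D=[a_1,D]+\cdots+[a_n,D].
\end{equation}
By Lemma~\ref{lem:examples}, weakly tracial division rings include those which are locally finite over the center, all free skew fields over commutative fields, and the Weyl skew fields of uncountable rank over an arbitrary division ring of characteristic zero. In the last example every element is a commutator, so there is no non-zero trace.

We do not prove Faith's conjecture in full. Section~\ref{sec:remaining} explains where the two hypotheses enter.

Theorem~\ref{the:main} is deduced from Theorem~\ref{the:bimodules}, which says that the dual of a bimodule over weakly tracial division rings is finite-dimensional, provided that the bimodule and its first three duals have countable dimension. One ingredient is a diagonal argument modeled on the one of Chase~\cite{Chase}, see Section~\ref{sec:diagonal}. It plays the description of a dual as a product on the left against its description as a direct sum on the right. The second is that a two-sided linear relation satisfied by a coordinate functional confines certain of its values to a finite sum of images of inner derivations, see~\eqref{eq:adjoint}. The use of the Erd\H{o}s--Kaplansky theorem in this subject goes back to Osofsky~\cite{Osofsky}.

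\subsection{Conventions and notations}

\begin{itemize}
\item Rings are associative and unital;
\item Finite sets count as countable;
\item We put $[a,b]=ab-ba$ and $[a,D]=\{[a,d]\mid d\in D\}$;
\item The letters $A$, $B$ and $C$ denote division rings;
\item For an $(A,B)$-bimodule $X$ we denote by $\rdim X$ its dimension as a right $B$-vector space. We call $X$ \emph{right finite} or \emph{right countable} if $\rdim X$ is finite or countable, and \emph{left finite} if it has finite dimension over $A$.
\end{itemize}

\section{Weakly tracial division rings}\label{sec:examples}

This section only provides examples and is not used in the proof of Theorem~\ref{the:main}. Note that $D$ is weakly tracial if~\eqref{eq:commutators_span} fails for all finite families $a_1,\dots,a_n$, since one can take $P=D$ when $\dim_Z D$ is uncountable.

\begin{lemma}\label{lem:examples}
A division ring $D$ with center $Z$ is weakly tracial in each of the following cases:
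\begin{enumerate}
\item\label{lem:examples:trace} There is a non-zero \emph{trace}, i.e., an additive map from $D$ to an abelian group which vanishes on all commutators;
\item\label{lem:examples:MN} $D$ is a division subring of the Malcev--Neumann field $k(\!(G)\!)$ of an ordered group $G$ over a commutative field $k$;
\item\label{lem:examples:lf} $D$ is locally finite-dimensional over $Z$;
\item\label{lem:examples:Weyl} $D$ is the Ore field of fractions of the Weyl algebra with generators $x_i,\partial_i$ for $i\in I$ over a division ring $E$ of characteristic zero, and $I$ is uncountable.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{lem:examples:trace} The right side of~\eqref{eq:commutators_span} lies in the kernel of the trace.
\\[1mm]\eqref{lem:examples:MN} The coefficient of the unit of $G$ is a trace sending $1$ to $1$.
\\[1mm]\eqref{lem:examples:lf} Let $E\subseteq D$ be a finite-dimensional $Z$-subalgebra with center $L$. The module $D$ over the commutative Artinian ring $L\otimes_Z L$ contains $L$. So its localization at the kernel of $L\otimes_Z L\to L$ is non-zero. The maximal ideal of this localization is nilpotent, and hence $\overline{D}=L\otimes_{L\otimes_Z L}D$ is non-zero. Now $\overline{D}$ is a module over the simple algebra $E\otimes_L E^{\op}$ and therefore a direct sum of copies of $E$. We obtain a surjection of $E$-bimodules $D\to E$. Its composite with the reduced trace of $E$ is non-zero and vanishes on $[a,D]$ for all $a\in E$.
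\\[1mm]\eqref{lem:examples:Weyl} The Weyl algebra over $E$ is a simple Ore domain with the same center as $E$, so $Z$ is the center of $E$. Let $P\subseteq D$ be the Weyl skew field over $Z$ on the same generators. It has center $Z$ and uncountable dimension.

For a division ring $K$ let $\Psi(K)=K(\!(x)\!)(\!(\partial^{-1})\!)$ be the division ring of formal pseudo-differential operators, and let $\res\colon\Psi(K)\to K$ be the coefficient of $x^{-1}\partial^{-1}$. For monomials $m,m'$ of the form $x^i\partial^j$ the integers $\res(mm')$ and $\res(m'm)$ agree, see Adler~\cite{Adler}. Hence $\res[am,bm']=[a,b]\cdot\res(mm')$ for $a,b\in K$. Only finitely many pairs of monomials contribute to the residue of a product. So if an additive map $\chi$ on $K$ kills $[a,K]$ for all $a$ in a division subring $K_0$, then $\chi\circ\res$ kills $[u,\Psi(K)]$ for all $u\in\Psi(K_0)$.

Finitely many elements $p_j\in P$ involve only finitely many indices, say $1,\dots,n$. Let $K$ be the Weyl skew field over $E$ on the remaining generators. Then $D\subseteq\Psi^n(K)$ and $p_j\in\Psi^n(Z)$. The $n$-fold residue kills each $[p_j,D]$ and sends $\prod_{i=1}^n x_i^{-1}\partial_i^{-1}\in D$ to $1$.
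\end{proof}

Case~\eqref{lem:examples:MN} contains the free skew fields of any rank by Lewin~\cite{Lewin}. In case~\eqref{lem:examples:Weyl} we have $d=[d\partial_i,x_i]$ for every index $i$ which does not occur in $d$.

\section{Duals of bimodules}\label{sec:duals}

Let $X$ be an $(A,B)$-bimodule. Its \emph{dual} is the $(B,A)$-bimodule
\[
X^*=\Hom_B(X_B,B_B),\qquad (bfa)(x)=b\cdot f(ax).
\]
The functor $X\mapsto X^*$ is exact. We use the following consequence of the Erd\H{o}s--Kaplansky theorem, see~\cite[Chapter~IX]{Jacobson}:
\begin{equation}\label{eq:EK}
A^{\IN}\text{ has uncountable dimension as a left and as a right $A$-vector space.}
\end{equation}

\begin{lemma}\label{lem:ACC}
If $X^*$ is right countable, then $X$ satisfies the ascending chain condition on subbimodules.
\end{lemma}

\begin{proof}
Suppose that $0=U_0\subsetneq U_1\subsetneq U_2\subsetneq\cdots$ are subbimodules. Then $X^*$ maps onto $(\bigcup_n U_n)^*=\varprojlim U_n^*$. The transition maps are surjections of right $A$-vector spaces and hence split. So this limit is isomorphic to $\prod_n (U_{n+1}/U_n)^*$ as a right $A$-vector space. All factors are non-zero, which contradicts~\eqref{eq:EK}.
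\end{proof}

\begin{lemma}\label{lem:tensor}
Let $X$ be an $(A,B)$-bimodule and $Y$ be a $(B,C)$-bimodule. Then:
\begin{enumerate}
\item We have $\rdim(X\otimes_B Y)=\rdim X\cdot\rdim Y$;
\item If $X$ is right finite, then $(X\otimes_B Y)^*\cong Y^*\otimes_B X^*$ as $(C,A)$-bimodules.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows by choosing a right basis of $X$. For the second, adjunction gives $(X\otimes_B Y)^*\cong\Hom_B(X,Y^*)$, and the canonical map $Y^*\otimes_B X^*\to\Hom_B(X,Y^*)$ is bijective for right finite $X$.
\end{proof}

\section{Two-sided operators}\label{sec:operators}

\subsection{The setup}\label{subsec:setup}

Let $X\neq 0$ be an $(A,B)$-bimodule, and put $N=X^*$ and $W=N^*$. Denote the centers of $A$ and $B$ by $Z$ and $Z'$. Fix a division subring $P\subseteq A$ with center $Z$. Consider the ring
\[
\Lambda=B\otimes_{\IZ}P^{\op},\qquad (b\otimes p)(b'\otimes p')=bb'\otimes p'p,
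\]
and its central subring $\Lambda_0=Z'\otimes_{\IZ}Z$. We make $N$ into a left and $W$ into a right $\Lambda$-module by
\[
(b\otimes p)\cdot f=bfp,\qquad w\cdot(b\otimes p)=pwb.
\]
Explicitly, $(pwb)(f)=p\cdot w(bf)$. The two actions are adjoint up to commutators. Namely, for $\lambda=\sum_j b_j\otimes p_j$, $w\in W$ and $f\in N$ we get
\begin{equation}\label{eq:adjoint}
(w\lambda)(f)-w(\lambda f)=\sum_j\,[p_j,w(b_jf)]\;\in\;\sum_j\,[p_j,A].
\end{equation}
Elements of $B\otimes Z$ act right $A$-linearly on $N$, whereas general elements of $\Lambda$ need not.

In the sequel $F$, $F'$ and $F_n$ denote finite-dimensional right subspaces of $X$. Put
\[
N_F=\{f\in N\mid f(F)=0\}.
\]
This is a left $B$-subspace of finite codimension. For $\lambda=\sum_j b_j\otimes p_j$ we have
\begin{equation}\label{eq:continuity}
\lambda N_{F'}\subseteq N_F\quad\text{if } F'\supseteq\textstyle\sum_j p_jF.
\end{equation}
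Call a subset of $N$ \emph{small} if it lies in a finite-dimensional right $A$-subspace. Define
\[
\frm=\{\lambda\in\Lambda\mid \lambda N_F\text{ is small for some }F\}.
\]
Every element of $\Lambda$ maps small sets to small sets. Together with~\eqref{eq:continuity} and $N_{F+F'}=N_F\cap N_{F'}$ this shows that $\frm$ is a two-sided ideal.

\subsection{Separating coefficients}

Let $d_1,\dots,d_r$ be elements of a division ring $D$ which are linearly independent over its center. The density theorem, applied to the simple $D\otimes D^{\op}$-module $D$, yields for each $l$ finitely many elements $c_{ls},c'_{ls}\in D$ with
\begin{equation}\label{eq:density}
\sum_s c_{ls}\,d_m\,c'_{ls}=\delta_{lm}\quad\text{for } m=1,\dots,r.
\end{equation}

\begin{lemma}\label{lem:ideals}
Let $\fra\subseteq\Lambda$ be a two-sided ideal, and put $\fra_0=\fra\cap\Lambda_0$. Then $\fra=\Lambda\fra_0$, and the dimension of $\Lambda/\fra$ as a right $B$-vector space is
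\[
\dim_{Z'}(\Lambda_0/\fra_0)\cdot\dim_Z P.
\]
\end{lemma}

\begin{proof}
Write an element of $\fra$ as $\sum_{k,l}\zeta_{kl}\cdot(b_k\otimes p_l)$, where $\zeta_{kl}\in\Lambda_0$, the $b_k$ are independent over $Z'$, and the $p_l$ are independent over $Z$. Applying~\eqref{eq:density} in $B$ and in $P$ shows $\zeta_{kl}\in\fra$. Hence $\fra=\Lambda\fra_0$ and $\Lambda/\fra\cong B\otimes_{Z'}(\Lambda_0/\fra_0)\otimes_Z P^{\op}$. The formula follows.
\end{proof}

The point of the next lemma is that the elements $q_j$ lie in $P$ and do not depend on $a$.

\begin{lemma}\label{lem:translates}
For $T\in\Lambda$ there are $q_1,\dots,q_m\in P$ with the following property. For every $F$ and every $a\in A$ there is $F'$ such that
\[
(TN_{F'})\,a\subseteq (TN_F)\,q_1+\cdots+(TN_F)\,q_m.
\]
\end{lemma}

\begin{proof}
Write $T=\sum_l\beta_l\cdot(1\otimes p_l)$ with $\beta_l\in B\otimes Z$ and $Z$-linearly independent $p_l\in P$. Choose $c_{ls},c'_{ls}\in P$ as in~\eqref{eq:density} for the $p_l$. Then $\beta_l=\sum_s(1\otimes c'_{ls})\,T\,(1\otimes c_{ls})$. Since $\beta_l$ acts right $A$-linearly, we get for $f\in N$
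\[
(Tf)\,a=\sum_l\beta_l(fp_la)=\sum_{l,s}T(fp_lac_{ls})\,c'_{ls}.
\]
Take for the $q_j$ the elements $c'_{ls}$, and put $F'=\sum_{l,s}p_lac_{ls}F$.
\end{proof}

\section{A diagonal argument}\label{sec:diagonal}

The main result of this section is

\begin{theorem}\label{the:thin}
Let $X$ be an $(A,B)$-bimodule such that $X$, $X^*$ and $X^{**}$ are right countable. Suppose that $A$ is weakly tracial. Then there is a right finite subbimodule $X_0\subseteq X$ such that $(X/X_0)^*$ is right finite.
\end{theorem}

We may assume $X\neq0$ and use the notation of Subsection~\ref{subsec:setup}. If $\dim_Z A$ is countable, we take $P=Z$. Otherwise we take $P$ as in Definition~\ref{def:weakly_tracial}~\eqref{def:weakly_tracial:P}. In both cases
\begin{equation}\label{eq:proper}
[p_1,A]+\cdots+[p_n,A]\neq A\quad\text{for all } p_1,\dots,p_n\in P.
\end{equation}
Choose a right $A$-basis of $N$, indexed by a set $I$, and let $w_i\in W$ for $i\in I$ be the coordinate functionals. For each $f\in N$ we have $w_i(f)=0$ for all but finitely many $i$.

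\subsection{Stabilization of coordinates}

\begin{lemma}\label{lem:Chase}
Suppose $1\notin\frm$. Then there are $T\in\Lambda\setminus\frm$, a subspace $F$ and a finite subset $I_0\subseteq I$ such that
\[
w_i(TN_F)\subseteq w_i(T\sigma N_{F'})
\]
holds for all $i\in I\setminus I_0$, all $F'$ and all $\sigma\in\Lambda$ with $T\sigma\notin\frm$.
\end{lemma}

\begin{proof}
Suppose that there is no such triple $(T,F,I_0)$. Write $X$ as the union of finite-dimensional right subspaces $0=V_0\subseteq V_1\subseteq\cdots$. We construct inductively $T_n\in\Lambda\setminus\frm$, $\sigma_n\in\Lambda$, subspaces $F_n$ and $F'_n$, elements $f_n\in N_{F_n}$ and pairwise distinct indices $i_n\in I$. We begin with $T_0=1$ and $F_0=0$.

Assume that $T_n$, $F_n$ and all data with smaller index are given. Put $s_n=\sum_{m<n}T_mf_m$. Apply our assumption to $T_n$, $F_n$ and the finite set consisting of $i_0,\dots,i_{n-1}$ and all $i$ with $w_i(s_n)\neq0$. We obtain an index $i_n$ outside this set, and $\sigma_n$, $F'_n$ and $f_n\in N_{F_n}$, such that $T_{n+1}:=T_n\sigma_n$ is not in $\frm$ and
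\begin{equation}\label{eq:escape}
w_{i_n}(T_nf_n)\notin w_{i_n}(T_{n+1}N_{F'_n}).
\end{equation}
By~\eqref{eq:continuity} we can choose $F_{n+1}$ so that
\begin{equation}\label{eq:decay}
\sigma_k\cdots\sigma_n\,N_{F_{n+1}}\subseteq N_{V_{n+1}+F'_0+\cdots+F'_n}\quad\text{for } 0\le k\le n+1,
\end{equation}
where an empty product is $1$. This completes the induction step.

For $k\ge0$ put
\[
c_k=\sum_{m\ge k}\sigma_k\cdots\sigma_{m-1}f_m.
\]
By~\eqref{eq:decay} the summand with index $m$ vanishes on $V_m$. So the sum is finite at each $x\in X$ and defines an element of $N$. The action of $\Lambda$ commutes with such pointwise finite sums, and hence $c_k=f_k+\sigma_kc_{k+1}$. This implies for every $n$
\[
c_0=s_n+T_nf_n+T_{n+1}c_{n+1}.
\]
We have $w_{i_n}(s_n)=0$, and $c_{n+1}\in N_{F'_n}$ by~\eqref{eq:decay}. Since the right side of~\eqref{eq:escape} is an additive group, we conclude $w_{i_n}(c_0)\neq0$ for all $n$. But $c_0$ has only finitely many non-zero coordinates, a contradiction.
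\end{proof}

\subsection{A quotient of $\Lambda$ of countable dimension}

\begin{lemma}\label{lem:countable_quotient}
Suppose $1\notin\frm$. Then there is $\zeta\in\Lambda_0\setminus\frm$ such that for the two-sided ideal $\frn=\{\lambda\in\Lambda\mid\zeta\lambda\in\frm\}$ the right $B$-vector space $\Lambda/\frn$ has countable dimension.
\end{lemma}

\begin{proof}
Let $(T,F,I_0)$ be as in Lemma~\ref{lem:Chase}. Since $TN_F$ is not small, there is $i\notin I_0$ such that the additive subgroup $H=w_i(TN_F)$ of $A$ is non-zero. Abbreviate $w=w_i$. Choose $q_1,\dots,q_m\in P$ for $T$ as in Lemma~\ref{lem:translates}. We claim
\begin{equation}\label{eq:H_spans}
A=Hq_1+\cdots+Hq_m.
\end{equation}
Fix $0\neq h\in H$. Given $a\in A$, choose $F'$ as in Lemma~\ref{lem:translates}. Lemma~\ref{lem:Chase} for $\sigma=1$ yields $f\in N_{F'}$ with $h=w(Tf)$. Hence $ha=w((Tf)a)$ lies in $\sum_j Hq_j$. Since $hA=A$, this proves~\eqref{eq:H_spans}.

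Consider the element
\[
u=\bigl(w\cdot(1\otimes q_j)T\bigr)_{j=1,\dots,m}\in W^m.
\]
Next we show for $\sigma\in\Lambda$
\begin{equation}\label{eq:annihilator}
u\sigma=0\;\Longrightarrow\;T\sigma\in\frm.
\end{equation}
Suppose $u\sigma=0$ and $T\sigma\notin\frm$. Put $\lambda_j=(1\otimes q_j)T\sigma$, so that $w\lambda_j=0$. Choose $p_1,\dots,p_n\in P$ such that all $\lambda_j$ lie in $\sum_k B\otimes p_k$. Lemma~\ref{lem:Chase} gives $H\subseteq w(T\sigma N)$. We conclude from~\eqref{eq:adjoint}
\[
Hq_j\subseteq w(T\sigma N)\,q_j=w(\lambda_jN)\subseteq[p_1,A]+\cdots+[p_n,A].
\]
In view of~\eqref{eq:H_spans} this contradicts~\eqref{eq:proper}. So~\eqref{eq:annihilator} holds.

By~\eqref{eq:annihilator} the right ideal $\overline{T\Lambda}=(T\Lambda+\frm)/\frm$ of $\Lambda/\frm$ is a quotient of $u\Lambda\subseteq W^m$. Since $W$ is right countable, $\overline{T\Lambda}$ has countable dimension as a right $B$-vector space. The ideal $\Lambda T\Lambda$ is not contained in $\frm$, so by Lemma~\ref{lem:ideals} it contains some $\zeta\in\Lambda_0\setminus\frm$. Write $\zeta$ as a finite sum $\sum_r\mu_rT\mu'_r$. Then
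\[
\Lambda/\frn\cong(\zeta\Lambda+\frm)/\frm\subseteq\sum_r\mu_r\cdot\overline{T\Lambda}.
\]
Left multiplication by $\mu_r$ is right $B$-linear, so the last space has countable dimension.
\end{proof}

\subsection{Proof of Theorem~\ref{the:thin}}

We first show $1\in\frm$. Suppose the contrary. Let $\zeta$ and $\frn$ be as in Lemma~\ref{lem:countable_quotient}, and put $\frn_0=\frn\cap\Lambda_0$. Since $\frn\neq\Lambda$, Lemma~\ref{lem:ideals} implies that both $\dim_{Z'}(\Lambda_0/\frn_0)$ and $\dim_Z P$ are countable. If $\dim_Z A$ is uncountable, this already contradicts the choice of $P$. So we may assume that $\dim_Z A$ is countable.

We claim that the subbimodule
\[
Y=\{f\in N\mid\frn_0f=0\}
\]
is not right finite. The ring $\Lambda_0$ acts on $X$ by the bimodule endomorphisms $(z'\otimes z)x=zxz'$, and $(\eta f)(x)=f(\eta x)$ holds for $\eta\in\Lambda_0$. By Lemma~\ref{lem:ACC} there are $\eta_1,\dots,\eta_r\in\frn_0$ with $\frn_0X=\sum_k\eta_kX$. Hence $Y$ is the common kernel of $\eta_1,\dots,\eta_r$ on $N$. Since $\zeta\eta_k\in\frm$, there is $F$ such that all the sets $\eta_k\zeta N_F$ are small. Let $L$ be the right $A$-span of $\zeta N_F$. It is infinite-dimensional, as $\zeta\notin\frm$. The $\eta_k$ are right $A$-linear and have finite rank on $L$. So $Y\cap L$ is infinite-dimensional, and the claim follows.

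By Lemma~\ref{lem:ACC} applied to $N$, the bimodule $Y$ is finitely generated. Hence there is $y\in Y$ such that $Y_1=ByA$ is not right finite. Let $S$ be the quotient of $\Lambda_0$ by the annihilator of $y$. It has countable dimension over $Z'$, being a quotient of $\Lambda_0/\frn_0$. It has countable dimension over $Z$, since it embeds into $N$ and $\dim_Z N=\rdim N\cdot\dim_Z A$ is countable. Therefore every $S$-module $M$ satisfies
\begin{equation}\label{eq:two_centers}
\dim_Z M\text{ is countable}\;\Longleftrightarrow\;\dim_{Z'}M\text{ is countable},
\end{equation}
as both conditions say that $M$ is countably generated over $S$.

Now $Y_1$ is an $S$-module of countable dimension over $Z$, and hence over $Z'$. It contains $By\cong B$, so $\dim_{Z'}B$ is countable. The dual $Y_1^*$ is an $S$-module by precomposition, and the resulting actions of $Z$ and $Z'$ are the ones coming from its bimodule structure. It is a quotient of $W$ and so has countable dimension over $B$, hence over $Z'$, and hence over $Z$ by~\eqref{eq:two_centers}. In particular it has countable dimension as a left $A$-vector space. But as such it is isomorphic to $A^{\IN}$. This contradicts~\eqref{eq:EK}. Thus we have shown $1\in\frm$.

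So there is $F$ for which the subbimodule $N_FA$ of $N$ is right finite. Its common kernel $X_0\subseteq F$ is a right finite subbimodule of $X$. Every left subspace of $N/N_F\cong\Hom_B(F,B)$ is the annihilator of its common kernel in $F$. Hence $N_FA=(X/X_0)^*$. This finishes the proof of Theorem~\ref{the:thin}. \qed

\section{Bimodules with countable duals}\label{sec:bimodules}

Theorem~\ref{the:thin} does not yet bound $\rdim X^*$, because the dual of a right finite bimodule need not be right finite. We close this gap by applying it to a tensor product.

\begin{theorem}[Finiteness of duals]\label{the:bimodules}
Let $A$ and $B$ be weakly tracial division rings. Let $X$ be an $(A,B)$-bimodule such that $X$, $X^*$, $X^{**}$ and $X^{***}$ are right countable. Then $X^*$ is right finite.
\end{theorem}

\begin{proof}
Suppose that $X^*$ is not right finite. Choose $X_0\subseteq X$ as in Theorem~\ref{the:thin}. The exact sequence $0\to(X/X_0)^*\to X^*\to X_0^*\to0$ shows that $X_0^*$ is not right finite.

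Next apply Theorem~\ref{the:thin} to the $(B,A)$-bimodule $X^*$. We obtain a quotient $Q$ of $X^*$ by a right finite subbimodule such that $Q^*$ is right finite. Since $Q$ is not right finite, $Q^*$ is not left finite.

Consider the $(A,A)$-bimodule $U=X_0\otimes_B Q$. As $X_0$ and $Q^*$ are right finite, Lemma~\ref{lem:tensor} gives
\[
U^*\cong Q^*\otimes_B X_0^*,\qquad U^{**}\cong X_0^{**}\otimes_B Q^{**}.
\]
All factors are subquotients of $X$, $X^*$, $X^{**}$ or $X^{***}$. So $U$, $U^*$ and $U^{**}$ are right countable. Theorem~\ref{the:thin} yields a right finite subbimodule $U_0\subseteq U$ for which $M=(U/U_0)^*\subseteq U^*$ is right finite. The quotient $U^*/M\cong U_0^*$ is left finite.

Put $d=\rdim M$, and choose right linearly independent elements $g_0,\dots,g_d\in X_0^*$. The left $A$-linear map
\[
Q^*\to(U^*/M)^{d+1},\qquad v\mapsto(v\otimes g_j+M)_{j=0,\dots,d}
\]
has infinite-dimensional source and finite-dimensional target. So there is $v\neq0$ with $v\otimes g_j\in M$ for all $j$. Since $v$ is part of a right $B$-basis of $Q^*$, these $d+1$ elements are right linearly independent. This contradicts $\rdim M=d$.
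\end{proof}

\section{Self-injective rings}\label{sec:rings}

Let $R$ be a semiprimary right self-injective ring with radical $J$. The hypotheses and the conclusion of Theorem~\ref{the:main} are Morita invariant. So we assume that $R$ is basic. Then $R/J=D_1\times\cdots\times D_r$, and we choose corresponding orthogonal idempotents $e_1,\dots,e_r\in R$. We view $(D_i,D_j)$-bimodules as $R$-bimodules.

\subsection{The dual with values in $R$}

For an $R$-bimodule $M$ put $M^{\vee}=\Hom_R(M_R,R_R)$. This is an exact contravariant functor on $R$-bimodules, and $R^{\vee}\cong R$. Hence it sends subquotients of the bimodule $R$ to subquotients of $R$.

Call an $(A,B)$-bimodule and an $(A',B')$-bimodule \emph{similar} if they become isomorphic after identifying $A$ with $A'$ and $B$ with $B'$ by suitable ring isomorphisms. Similar bimodules have the same right dimension and similar duals. The next lemma is standard.

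\begin{lemma}\label{lem:two_duals}
Let $X$ be a $(D_i,D_j)$-bimodule. Then $X^{\vee}$ is a $(D_k,D_i)$-bimodule for some $k$, and it is similar to $X^*$.
\end{lemma}

\begin{proof}
The right modules $e_kR$ are indecomposable, injective and pairwise non-isomorphic, and they have essential socles $\Sigma_k$. So the $\Sigma_k$ are simple and pairwise non-isomorphic. There are exactly $r$ simple right modules, and hence exactly one $\Sigma_k$ is a right $D_j$-vector space. It has dimension one. By injectivity the restriction map from the local ring $e_kRe_k$ to the division ring $\operatorname{End}_R(\Sigma_k)$ is surjective. So it induces an isomorphism $D_k\cong\operatorname{End}_{D_j}(\Sigma_k)\cong D_j$. Every homomorphism $X\to R$ of right modules has image in $\Sigma_k$. Therefore $X^{\vee}=\Hom_{D_j}(X,\Sigma_k)$, and the choice of a generator of $\Sigma_k$ gives the similarity.
\end{proof}

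\subsection{Proof of Theorem~\ref{the:main}}

For $n\ge1$ the bimodule $J^n/J^{n+1}$ is a quotient of the $n$-fold tensor power of $J/J^2$ over $R/J$. So it is countably generated as a right module. Since $J$ is nilpotent, every semisimple subquotient of the right module $R$ is countably generated.

For $n\ge0$ consider the $(D_i,D_j)$-bimodule $X=e_i(J^n/J^{n+1})e_j$. It is a subquotient of the bimodule $R$. By Lemma~\ref{lem:two_duals} each of its iterated duals is similar to a subquotient of $R$ and hence is right countable. Theorem~\ref{the:bimodules} implies that $X^*$ is right finite. So $X^{\vee}$ has finite length as a right $R$-module. Summing over $i$ and $j$ we see that the same is true for $(J^n/J^{n+1})^{\vee}$.

The submodules $(R/J^n)^{\vee}$ form a finite filtration of $R^{\vee}\cong R$ with quotients $(J^n/J^{n+1})^{\vee}$. Hence $R$ has finite length as a right module. A right Noetherian right self-injective ring is quasi-Frobenius, see~\cite[Theorem~15.1]{Lam}. This finishes the proof of Theorem~\ref{the:main}. \qed

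\section{The remaining cases}\label{sec:remaining}

The essential use of countability is in Lemma~\ref{lem:Chase}, where the series $c_k$ have to be finite at every element of $X$. If $X$ has uncountable dimension, the construction controls them only on a subspace of countable dimension. We have no proof of Theorem~\ref{the:main} in this case.

The condition on commutators is used only to prove~\eqref{eq:annihilator}. It fails for a division ring of uncountable dimension over its center in which every non-zero inner derivation is surjective. We do not know whether such a division ring can be a residue division ring of a counterexample to Faith's conjecture.

\end{document}
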